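# Exact law of overactivated transport in the capacitor model of the superconductor-insulator transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Insulating films near the superconductor-insulator transition (SIT) show an increase of the activation energy at low temperature. From simulations of a capacitor network, Humbert et al. obtained the relation $T_0'-T_0=\gamma T_{\rm cross}$ with $\gamma=1.8$. Here we determine the whole crossover curve, with proved error bounds that do not depend on sample size. A uniform superconducting gap multiplies the resistance by $e^{\Delta(T)/T}$. When only charging energies are kept, this holds for every network, hopping range and distribution of charging energies. With the full Coulomb interaction it holds under an explicit condition, which regular arrays satisfy at every finite screening length. The coefficient $\gamma$ turns out to be the mean slope of $\Delta(T)$ over the fitting window. For random gaps on a triangular array, the activation energy increases by the median gap, so the increase is not proportional to the superconducting fraction.

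---

On the insulating side of the SIT, the resistance often follows an Arrhenius law $R=R_0e^{T_0/T}$ and crosses over, near a temperature $T_{\rm cross}$, to a larger activation temperature $T_0'$. Humbert et al. [1] attributed this to the gap that a single electron pays on entering a superconducting grain. Their Monte Carlo simulations of this regime, which omitted the interaction between grains, gave

$$T_0'-T_0=\gamma\,T_{\rm cross},\qquad \gamma=1.8. \tag{1}$$

Their Nb$_x$Si$_{1-x}$ films gave $\gamma\approx1.5$. They also proposed that $T_0'-T_0\propto p$ when only a fraction $p$ of the grains is superconducting.

Adding the gap to the charging energy is an older idea, used to interpret junction arrays [2]. Hopping with strong offset charges has been studied by Efros-Shklovskii arguments and by simulation [3]. A standard tool in such problems is a single-particle resistor network [4], which for a many-body system is a mean-field approximation. Even with on-site exclusion alone, the true transport coefficient of a disordered lattice gas solves a variational problem over functions of all the charges [5].

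Here we bound this many-body problem from both sides for the model of Ref. [1], first with charging energies only and then with the full interaction. We know of no earlier size-independent bounds for this model. We then derive the law that replaces equation (1). The results are analytical, and the proofs are in Materials and Methods.

## Model system.

We set the electron charge and Boltzmann's constant to one and write $\beta=1/T$. As in Ref. [1], grain $i$ carries a charge $q_i\in\{0,\pm1\}$. Capacitors join the grains to each other and to a gate. With $U=\mathbb C^{-1}$ the inverse capacitance matrix,

$$H(q)=\frac12\sum_{i,j}U_{ij}q_iq_j+\sum_i\Delta_iq_i^2 . \tag{2}$$

The gaps $\Delta_i\ge0$ may depend on $T$. There are no offset charges. The charging energy is $E_i=U_{ii}/2$, and an isolated carrier has energy $\epsilon_i=E_i+\Delta_i$. The *charging model* keeps only $H=\sum_i\epsilon_iq_i^2$.

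A hop moves a unit charge along a link $ij$, of length $r_{ij}$, if the resulting configuration $q'$ is allowed. Its rate is $w_{ij}\min(1,e^{-\beta[H(q')-H(q)]})$, with $w_{ij}=w_{ji}$. Ref. [1] takes $w_{ij}\propto e^{-2r_{ij}/\xi_{\rm loc}}$. We write $G=1/R$ for the linear conductance of this many-body process.

We compare $G$ with the conductance $g$ of the ordinary resistor network

$$c_{ij}=w_{ij}\,e^{-\beta\max(\epsilon_i,\epsilon_j)}, \tag{3}$$

in which electrodes have $\epsilon=0$.

## Activated behavior.

The first result needs no assumption on geometry or disorder.

**Theorem 1.** *Consider the charging model on any finite network connecting two electrodes, with arbitrary $w_{ij}\ge0$ and $\epsilon_i\ge0$. Let $s$ be the largest value of $e^{-\beta\epsilon_i}$ on a grain. At every temperature,*

$$\max\Big(\frac1{18},\,1-A\sqrt s\Big)\le\frac{G}{2\beta g}\le1, \tag{4}$$

*where $A$ is an absolute constant. If all $\epsilon_i$ are equal, then also $G/(2\beta g)\ge1/(1+4s)$.*

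The factor 2 counts the two signs of carriers. The theorem covers random Delaunay networks with hops of all lengths.

## Long-range interactions.

For a long screening length, neutral dipoles are far cheaper than free charges and exponentially more numerous. Charged complexes might also be cheaper than single charges. The following inequality controls both.

Let $\mathbb C^{(i)}$ be the capacitance matrix after grain $i$ and its capacitors are removed. Define

$$\mu_i=\frac{\det\mathbb C^{(i)}}{\det\mathbb C},\qquad \lambda=\epsilon_{\min}-\max\Big\{0,\ \max_i(E_i-\mu_i-\Delta_i)\Big\}.$$

**Lemma.** *In any capacitor network, a configuration with $n_+$ positive and $n_-$ negative charges satisfies*

$$H(q)\ge\mathcal H(q):=|n_+-n_-|\,\epsilon_{\min}+\min(n_+,n_-)\,\lambda . \tag{5}$$

To avoid contact effects, we place the interacting film on an $L\times L$ torus and drive it by an electromotive force around one cycle. The total charge has its equilibrium distribution. We assume, for some constant $\alpha$:

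1. Grains are at least a unit distance apart, and every point is within $\alpha$ of a grain.
2. $\epsilon_i\le\alpha$; both $U_{ij}$ and $w_{ij}$ are at most $\alpha e^{-r_{ij}/\alpha}$; and $w_{ij}=0$ for $r_{ij}>L/8$.
3. Any two grains are joined by a chain of *strong* links (length $\le\alpha$, $w\ge1/\alpha$) that stays within $\alpha$ of a shortest segment between them.

**Theorem 2.** *Suppose also that, for some $\delta>0$,*

$$\epsilon_{\max}-\epsilon_{\min}\le\lambda-\delta. \tag{6}$$

*There is $\beta_0(\alpha,\delta)$ such that, for $\beta\ge\beta_0$ and all $L\ge\beta^3$, the interacting model (2) obeys*

$$\Big|\frac{G}{2\beta g}-1\Big|\le e^{-\beta\delta/3}. \tag{7}$$

The thermodynamic limit can therefore be taken at fixed temperature.

In a regular array, $E_i=E_0$ and $\mu_i=\mu$, and condition (6) becomes

$$\Delta_{\max}-\Delta_{\min}<\min(E_0+\Delta_{\min},\ \mu+2\Delta_{\min}). \tag{8}$$

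Every uniform gap satisfies it, including zero. For the triangular array with junction capacitance $C$ and gate capacitance $C_0$, we show that $\mu\ge9/[80(7C+C_0)]$. The margin thus stays finite as the screening length grows, although $\beta_0$ depends on that length.

Some condition like (6) is necessary. At long screening length, dipoles cross a thin superconducting wall exponentially faster than network (3) predicts (Materials and Methods).

## Overactivation.

A uniform gap multiplies every conductance (3) by $e^{-\beta\Delta}$. It also preserves (6). Let $R_s$ and $R_n$ be the resistances with and without the gap, at the same temperature. The two theorems give our main result:

$$\boxed{\ \ln\frac{R_s(T)}{R_n(T)}=\frac{\Delta(T)}{T}+r(T)\ } \tag{9}$$

| System | Bound on $\lvert r\rvert$ |
|---|---|
| Charging model, any network, any $T$ | $\min(\ln18,\ A'e^{-E_{\min}/2T})$, with $A'$ absolute |
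| Charging model, identical grains, any $T$ | $4e^{-E_0/T}$ |
| Full interaction, normal state as in Theorem 2 | $3e^{-\delta/3T}$ |

For identical grains and $T\le0.14E_0$, the ratio used for the comparison with experiment in Ref. [1], $|r|<0.004$.

Define the asymptotic activation temperatures as limits of $T\ln R$ for $T\to0$, either in a fixed sample or after $L\to\infty$. Whenever the normal-state limit exists, equation (9) gives exactly

$$T_0'-T_0=\Delta(0). \tag{10}$$

**The coefficient $\gamma$.** Ref. [1] extracts $T_{\rm cross}$ from the intersection of two Arrhenius fits. Take $R_n$ to follow its Arrhenius line, and draw the second line through the values of $\ln R_s$ at $T_1<T_2$, both below the critical temperature $T_c$ of the grains. With $\gamma=(T_0'-T_0)/T_{\rm cross}$, the two lines differ by $(T_0'-T_0)/T-\gamma$. Equating this to (9) at both temperatures gives

$$\gamma=\frac{\Delta(T_1)-\Delta(T_2)}{T_2-T_1}, \tag{11}$$

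with an error of at most $\max|r|\,(T_1+T_2)/(T_2-T_1)$.

For the gap $\Delta=2T_c\sqrt{1-T/T_c}$ of Ref. [1], put $d_k=\sqrt{1-T_k/T_c}$. Neglecting $r$,

$$\gamma=\frac{2}{d_1+d_2},\qquad T_{\rm cross}=(1+d_1d_2)\,T_c .$$

The window $[0.4,0.9]\,T_c$ gives $\gamma=1.83$, while $[0.3,0.75]\,T_c$ gives $\gamma=1.50$. These windows are only illustrations, but they show that a single curve can produce both reported values. The quantity that measures the gap without a fitting window is $T\ln(R_s/R_n)$.

**Partial superconductivity.** Take the regular triangular array with independent, identically distributed, bounded gaps that have a unique median. Use either the charging model, or the interacting model under condition (8). For nearest-neighbor hops, with $L\to\infty$ and then $T\to0$, almost surely

$$T_0'-T_0=\operatorname{median}(\Delta_i). \tag{12}$$

If a fraction $p$ of the grains has gap $\Delta$ and the rest are normal, the increase is $0$ for $p<1/2$ and $\Delta$ for $p>1/2$. With long hops, $w_{ij}=e^{-2r_{ij}/\xi_{\rm loc}}$, the median is replaced by the lower edge of the distribution. The increase then vanishes for every $p<1$. The proportionality to $p$ fails at low temperature in both cases.

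## Conclusion.

In the capacitor model, the fitted relation (1) is replaced by the crossover law (9), which has no adjustable coefficient. The law holds for arbitrary disorder in the charging model, and with the full interaction when (6) is satisfied. It identifies what $\gamma$ measures, and the underlying network theorems show that partial superconductivity acts through percolation. Offset charges, Cooper-pair hops, and interacting networks that violate (6) are not covered.

## Materials and Methods.

### Linear response.

Let $\pi\propto e^{-\beta H}$, and let $\mathbf e_i$ denote a unit charge on grain $i$, with $\mathbf e_i=0$ for an electrode. A bias $V$ does work $V\theta_{ij}$ in the hop $q\to q'=q-\mathbf e_i+\mathbf e_j$. With electrodes, $\theta_{ij}=-\theta_{ji}=1$ if $i$ is the left electrode, and $\theta=0$ on other links. On the torus, $\theta_{ij}$ is the displacement along the field divided by $L$.

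Give each hop the weight $\omega=w_{ij}\min(\pi(q),\pi(q'))$. Write the stationary distribution as $\pi(1-\beta Vf)$ to first order. The net probability current of the hop is then $\beta V\omega[f(q')-f(q)+\theta_{ij}]$. Its conservation is the Euler-Lagrange equation of the standard formula [5]

$$G=\beta\min_f\mathcal D(f),\qquad \mathcal D(f)=\sum_{\rm hops}\omega\,[f(q')-f(q)+\theta_{ij}]^2, \tag{13}$$

where a hop and its reverse are counted once. Similarly, $g=\min_u\sum c_{ij}v_{ij}^2$, with $v_{ij}=u_j-u_i+\theta_{ij}$ and $u=0$ on electrodes.

A *unit flow* is an antisymmetric function $\Phi$ on hops, conserved at each configuration, with $\sum\Phi\theta=1$. Cauchy-Schwarz gives Thomson's bound (see Ref. [6] for lattice gases):

$$G\ge\beta/\|\Phi\|^2,\qquad \|\Phi\|^2=\sum\Phi^2/\omega. \tag{14}$$

In the resistor network, the optimal unit flow $J$ satisfies $\sum J_{ij}^2/c_{ij}=1/g$.

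### Charging model: proof of Theorem 1.

Under $\pi$ the charges are independent, with weights $1,z_i,z_i$ for $0,+,-$, where $z_i=e^{-\beta\epsilon_i}\le1$. Let $Z_i=1+2z_i$.

**Upper bound.** Take $f=\sum q_iu_i$ with $u$ optimal. The four hops from grain $i$ to grain $j$ are

$$(+,0)\to(0,+),\quad(0,-)\to(-,0),\quad(+,-)\to(0,0),\quad(0,0)\to(-,+). \tag{15}$$

For each, the bracket in (13) equals $v_{ij}$. Their total weight is $2w_{ij}[\min(z_i,z_j)+z_iz_j]/(Z_iZ_j)\le2c_{ij}$. An electrode link has total weight $2w_{ij}z_j/Z_j\le2c_{ij}$. Hence $G\le2\beta g$.

**Reduction to a path.** The current $J$ has no directed cycles. It is therefore an average of unit flows along self-avoiding paths between the electrodes, each following the direction of $J$. Suppose every such path supports a many-body unit flow whose squared norm on each link is at most $B/c_{ij}$. Averaging these flows and applying the triangle inequality link by link gives $\|\Phi\|^2\le B/g$. Thus $G\ge\beta g/B$.

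Label the path $0,1,\dots,N+1$, with $z_0=z_{N+1}=1$ at the electrodes. A forward hop on link $(x,x+1)$ has the form $\xi+\mathbf e_x\to\xi+\mathbf e_{x+1}$, where $\xi$ is $0$ or $-1$ on the grains of that link. Its weight is at least $c_{x,x+1}\pi(\xi)$. If the flow on this hop is at most $\pi(\xi)\rho(\xi)$, it suffices to show $\langle\rho^2\rangle\le B$.

**Pushing.** We use a pushing move of the kind familiar from exclusion processes. Let $\eta$ be a configuration, and let $a<b$ be electrodes or empty grains. List $a$, the positive charges between $a$ and $b$, and $b$ as $y_0<\dots<y_{m+1}$. For $k=m,\dots,0$ in turn, move a unit charge from $y_k$ to $y_{k+1}$ link by link. All these hops are allowed. They take $\eta+\mathbf e_a$ to $\eta+\mathbf e_b$ and use each link once. During the stage from $y$ to $y'$,

$$\xi=\eta+\mathbf e_a+\mathbf e_b-\mathbf e_y-\mathbf e_{y'},\qquad \pi(\eta)\,z_az_b=\pi(\xi)\,z_yz_{y'} . \tag{16}$$

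**The constant $1/18$.** Push from one electrode to the other with weight $\pi(\eta)$. Each push is a closed cycle, so this is a unit flow.

Let $S_x$ be the sum of $z_y$ over empty sites $y\le x$, including the electrode, such that $\xi$ has no positive charge in $(y,x]$. Define $S'_{x+1}$ symmetrically. By (16) we may take $\rho=S_xS'_{x+1}$, and the two factors are independent.

We have $S_0=1$. For $\xi_x=0,-1,+1$, the value of $S_x$ is $S_{x-1}+z_x$, $S_{x-1}$, $0$ respectively. By induction, $\langle S_x\rangle=1$ and

$$\langle S_x^2\rangle=\frac{(1+z_x)\langle S_{x-1}^2\rangle+z_x(2+z_x)}{1+2z_x}\le3 .$$

So $B=9$ is admissible.

**The dilute limit.** We may assume $s$ small. Replace each electrode by a half-line of fictitious grains with $z=s$ and independent equilibrium charges. Cut the line into consecutive blocks whose masses $M_k=\sum z$ lie in $[s,2s)$. In each block where $\eta$ has no charge, choose a *station* $a$ with probability $z_a/M_k$. Push from station to station, starting at the last station in $x\le0$ and ending at the first in $x\ge N+1$.

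Forgetting the fictitious grains turns this into a unit flow of the real system. It replaces $\rho$ by a conditional average, which cannot increase mean squares.

Fix a link $(x,x+1)$. Pushes between stations in adjacent blocks have $\xi=\eta$ and contribute at most 1 to $\rho$.

Now take consecutive stations in blocks $k$ and $l$, separated by $n\ge1$ blocks. By (16), $\xi$ has as many charges as $\eta$ in blocks $k,\dots,l$, hence at least $n$. This event has probability at most $[4s(n+2)]^n/n!\le(12es)^n$.

Given $k$ and $l$, the data $(\xi,y,y')$ determine $(\eta,a,b)$, because $\eta+\mathbf e_a+\mathbf e_b$ has exactly one charge in each of these two blocks. The contribution to $\rho$ is therefore at most

$$\sum_{y,y'}\frac{z_yz_{y'}}{M_kM_l}\le4(n+2)^2.$$

For each $n$, at most $n+2$ pairs $(k,l)$ are relevant to the link. Hence $\rho\le1+\rho_1$, with

$$\langle\rho_1^2\rangle^{1/2}\le\sum_{n\ge1}4(n+2)^3(12es)^{n/2}=O(\sqrt s).$$

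Split the flow on the link in two. The part with $\xi=0$ on its grains moves a positive carrier and has norm at most $[1+O(\sqrt s)]/\sqrt c$. The remainder is supported on an event of probability at most $4s$ and has norm $O(\sqrt{s/c})$.

Reversing both the charges and the direction of the flow gives a second unit flow. Its main part moves negative carriers, so it uses different hops. The average of the two flows has $B=\frac12+O(\sqrt s)$, which proves (4).

**Identical grains.** Here $z_i=s$ and $Z_i=Z$. For any $f$, set $u_i=\frac12(\langle f|q_i=1\rangle-\langle f|q_i=-1\rangle)$. Let $b_1,\dots,b_4$ be the brackets in (13) for the hops (15), averaged over the other grains. Expanding the conditional averages gives

$$2Zv_{ij}=b_1+b_2+2s(b_3+b_4).$$

By Jensen and Cauchy-Schwarz, the link contributes to $\mathcal D$ at least

$$\frac{w_{ij}}{Z^2}\big[s(b_1^2+b_2^2)+s^2(b_3^2+b_4^2)\big]\ge\frac{2c_{ij}v_{ij}^2}{1+4s}.$$

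On an electrode link the two averaged brackets sum to $2v_{ij}$, so the contribution is at least $2c_{ij}v_{ij}^2/Z$. Summing over links completes the proof. ∎

### Capacitor network: proof of the Lemma.

Consider spanning forests of the capacitor network with exactly two trees, weighted by the product of their capacitances. Let $\mu(S)$ be the total weight, divided by $\det\mathbb C$, of those in which the tree without the gate has vertex set $S$. The matrix-tree theorem gives $\mu(\{i\})=\mu_i$, and Theorem 3 of Ref. [7] states that

$$U_{ij}=\sum_{S\ni i,j}\mu(S).$$

We use the integrality argument behind hypermetric inequalities [8]. Since $q(S)=\sum_{i\in S}q_i$ is an integer, $q(S)[q(S)-1]\ge0$. Keeping only one-point sets,

$$\frac12\sum_{i,j}U_{ij}q_iq_j-\sum_iE_iq_i=\frac12\sum_S\mu(S)\,q(S)[q(S)-1]\ge\sum_{i:\,q_i=-1}\mu_i .$$

Adding the gaps gives $H\ge n_+\epsilon_{\min}-n_-(\epsilon_{\min}-\lambda)$. This is (5) when $n_+\ge n_-$. The other case follows from $H(q)=H(-q)$. ∎

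**Triangular array.** Let $\mathbf b$ be the vector of capacitances from $i$ to its neighbors, and let $P=\operatorname{diag}(\mathbf b)-\mathbf b\mathbf b^T/\mathbb C_{ii}\ge0$. A Schur complement gives

$$1/\mu_i=\mathbb C_{ii}\det\big(1+P^{1/2}(\mathbb C^{(i)})^{-1}P^{1/2}\big).$$

Removing capacitors from $\mathbb C^{(i)}$ increases this expression. Keep only the gate capacitors and the ring of six neighbors, whose Laplacian eigenvalues are $0,C,C,3C,3C,4C$. The matrix $P$ equals $CC_0/(6C+C_0)$ on the constant mode and $C$ on the others. Hence

$$1/\mu\le(7C+C_0)\cdot2^2\cdot(4/3)^2\cdot(5/4)=\tfrac{80}{9}(7C+C_0).$$

The Neumann series for $U$ has ratio $6C/(6C+C_0)<1$, which gives the required exponential decay.

### Interacting model: proof of Theorem 2.

Below, $A$ denotes constants that depend only on $\alpha$ and $\delta$. We write $X\lesssim Y$ if $X\le\beta^AY$ for large $\beta$. Note that $\delta\le\lambda\le\epsilon_{\min}\le\alpha$. Set $\ell=\beta^2$, so that

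$$\tau:=\beta\max_i\sum_{j:\,r_{ij}>\ell}U_{ij}\le e^{-\beta\delta}.$$

**Clusters.** Join charges that are within distance $\ell$, and call the components *clusters*. A cluster $K$ with $n_K$ charges has $\mathcal H(K)\ge\max(\lambda,n_K\delta/2)$. Deleting prescribed clusters is an injective map on configurations, and it lowers $H$ by at least $\sum_K[\mathcal H(K)-n_K\tau/\beta]$. This gives the Peierls bound

$$\pi(K_1,\dots,K_t\text{ are all clusters})\le\prod_Ke^{n_K\tau-\beta\mathcal H(K)}. \tag{17}$$

There are at most $(A\ell^2)^{n+2}$ families of clusters with $n$ charges in total in which each cluster comes within $5\ell$ of one of two given points. Summing (17) over $n$ shows that, for $\mathcal E\le2\alpha$,

$$\pi\Big(\text{such a family occurs with }\textstyle\sum_K\mathcal H(K)\ge\mathcal E\Big)\lesssim e^{-\beta\mathcal E}. \tag{18}$$

**Upper bound.** Call a cluster *small* if $n_K\le n_0=\lceil4\alpha/\delta\rceil$. Let $u$ be optimal for the network, and define $v_{xy}=u_y-u_x+\theta_{xy}$ for all pairs within distance $L/4$. Let $x_K$ be the first grain of $K$ in a fixed ordering. Take

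$$f(q)=\sum_xq_xu_x-h(q),\qquad h(q)=\sum_{K\ \rm small}\ \sum_{x\in K}q_x\,v_{x_Kx}.$$

For a hop along $ij$, let $\sigma$ and $\sigma'$ consist of the clusters that come within $\ell$ of $i$ or $j$, before and after the hop. All other clusters are unchanged. The bracket in (13) is therefore $v_{ij}-h(\sigma')+h(\sigma)$.

Call $\sigma$ *heavy* if it contains a cluster that is not small, or if it has at least two charges and contains a non-neutral cluster. In either case its clusters satisfy $\sum\mathcal H\ge\epsilon_{\min}+\lambda\ge\epsilon_{\max}+\delta$. Since $\sigma$ and $\sigma'$ have the same total charge, there are three cases.

(a) *Both consist of small neutral clusters.* Everything lies in a disc of radius less than $L/4$, where $v_{xy}=\tilde u_y-\tilde u_x$ for a single-valued $\tilde u$. Then $h(\sigma)=\sum_x\sigma_x\tilde u_x$, and likewise for $\sigma'$. The bracket vanishes.

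(b) *Both are single charges.* The bracket is $v_{ij}$. By (17), the total weight is at most $2e^\tau c_{ij}$.

(c) *One is heavy.* By (18), the total weight is $\lesssim w_{ij}e^{-\beta(\epsilon_{\max}+\delta)}$. By assumption 3, the squared bracket is $\lesssim v_{ij}^2+Y_i+Y_j$, where $Y_i$ sums $v^2$ over the strong links within $n_0\ell+\alpha$ of $i$. Moreover,

$$\sum w_{ij}(v_{ij}^2+Y_i+Y_j)\lesssim\sum w_{ij}v_{ij}^2\le e^{\beta\epsilon_{\max}}g .$$

Adding the three cases gives $G\le2\beta g\,(1+\beta^Ae^{-\beta\delta})$.

**Lower bound: obstacles.** We send one extra carrier through a frozen background $\eta$ drawn from $\pi$, making detours around its charges. Similar detours are standard in percolation theory [9].

Tile the torus by square boxes of side between $\ell$ and $2\ell$. Give them the adjacency of the triangular lattice, through their sides and one diagonal. A box is *bad* if $\eta$ has a charge within $5\ell$ of its center. A grain is *clear* if no charge is within $\ell$ of it. Grains in equal or adjacent good boxes are joined by strong links through clear grains.

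By (18), a box is bad with probability $\lesssim e^{-\beta\lambda}$. If $k$ given boxes are bad, the clusters responsible contain at least $k/A$ charges. By (17), this has probability at most

$$e^{-\beta\delta k/4A}\exp\Big(\sum_Ke^{n_K\tau-\beta\delta n_K/4}\Big)\le e^{k-\beta\delta k/4A},$$

where $K$ runs over the possible clusters that make one of these boxes bad.

At most $A^k$ connected sets of $k$ boxes contain a given box. Use the first bound for bounded $k$ and the second for larger $k$. A given box then lies in a bad component of at least $k$ boxes with probability $\lesssim e^{-\beta\lambda-k}$. In particular, the event $\Omega$ that all bad components have fewer than $L/(200\ell)$ boxes satisfies $1-\pi(\Omega)\lesssim e^{-\beta\lambda}$.

On $\Omega$, add to each bad component the boxes it encloses, and call the maximal sets so obtained *holes*. The boxes adjacent to a hole form its *rim*. They are good and belong to no hole. The rim is connected, as is the outer boundary of any finite connected set in the triangular lattice [10]. Summing over the position of the enclosing component,

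$$\pi(\text{a given box lies in a hole formed by a component of at least }k\text{ boxes})\lesssim e^{-\beta\lambda-k/2}. \tag{19}$$

**Lower bound: detours.** For a grain $x$ in a hole, let $x^*$ be a fixed grain in the rim of that hole. Otherwise let $x^*=x$. For each link $ij$ with an endpoint in a hole, send its current $J_{ij}$ along a self-avoiding chain $\Gamma_{ij}$ of strong links through clear grains, from $i^*$ to $j^*$. The chain follows the boxes along the segment $ij$ and passes each hole along its rim.

The new flow $J^\eta$ is conserved. The displacement along $\Gamma_{ij}$ is $\theta_{ij}+\theta_{jj^*}-\theta_{ii^*}$, so conservation of $J$ shows that $J^\eta$ is still a unit flow. Call its rerouted part $J'$.

For a strong link $\nu$ at distance $D$ from the segment $ij$, set $\varphi_{\nu,ij}=e^{-D/A\ell}$. If $\nu\in\Gamma_{ij}$, then $i$ or $j$ lies in a hole. If also $D>A\ell$, then $\nu$ is next to a hole that reaches the segment. So (19) gives $\pi(\nu\in\Gamma_{ij})\lesssim e^{-\beta\lambda}\varphi_{\nu,ij}^2$.

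We have $\sum_{ij}w_{ij}r_{ij}\varphi_{\nu,ij}\lesssim1$ and $\sum_\nu\varphi_{\nu,ij}\lesssim r_{ij}$. The Minkowski and Cauchy-Schwarz inequalities yield

$$\Big\langle1_\Omega\sum_\nu\frac{J'^2_\nu}{c_\nu}\Big\rangle\lesssim e^{\beta(\epsilon_{\max}-\lambda)}\sum_\nu\Big(\sum_{ij}|J_{ij}|\varphi_{\nu,ij}\Big)^2\lesssim e^{\beta(\epsilon_{\max}-\lambda)}\sum_{ij}\frac{J_{ij}^2}{w_{ij}}\le\frac{e^{-\beta\delta}}g .$$

The last step uses $c_{ij}\le w_{ij}e^{-\beta\epsilon_{\min}}$ and (6).

For each $\eta\in\Omega$, place the flow $\pi(\eta)J^\eta_{ij}/[2\pi(\Omega)]$ on both hops $\eta+\mathbf e_i\to\eta+\mathbf e_j$ and $\eta-\mathbf e_j\to\eta-\mathbf e_i$. This defines a many-body unit flow. Since $i$ and $j$ are clear, each such hop determines $\eta$ and has weight at least $e^{-\tau}\pi(\eta)c_{ij}$. Therefore

$$\|\Phi\|^2\le\frac{e^\tau\,(1+\beta^Ae^{-\beta\delta/2})^2}{2g\,\pi(\Omega)^2}.$$

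With (14) and the upper bound, this proves (7). ∎

### A superconducting wall.

Take the triangular array with nearest-neighbor hops and $L=\lceil\beta^3\rceil$. Choose $C_0$ small enough that $E_0>1/(6C)$. Give a gap $\Delta>E_0$ to one column of grains transverse to the field. Every current path meets this column, so $g\lesssim e^{-\beta(E_0+\Delta)}$.

The identity $(\mathbb CU)_{ii}=1$ shows that a nearest-neighbor dipole has electrostatic energy $(1-2C_0E_0)/(6C)<E_0$. Create such a dipole with its positive end on the wall. Carry that charge around the torus and annihilate the pair. The energy on this cycle never exceeds

$$E_*=\max\big(\Delta+1/(6C),\,2E_0\big)<E_0+\Delta.$$

By (5), the empty configuration has probability tending to 1. Applying (14) to this one cycle gives $G\gtrsim e^{-\beta E_*}$. Hence $G/(2\beta g)$ diverges exponentially.

### Random gaps.

Suppose sites of the triangular lattice are independently *open* with probability above its threshold $1/2$. We use the standard sprinkling argument [11]. Close each open site with a small probability $\varepsilon$. The closed sites remain subcritical, so a closed path of diameter $L/2$ exists with probability at most $L^2e^{-bL}$, for some $b>0$ [11].

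In the original configuration, a path of that diameter with at most $kL$ open sites therefore exists with probability at most $\varepsilon^{-kL}L^2e^{-bL}$. This is summable in $L$ for small $k$. By planar duality, almost surely for large $L$, there are at least $kL$ disjoint open crossings in each direction. On the torus these are winding circuits.

For $t$ above the median, call a site open if $\Delta_i\le t$. The crossings along the field have total length $O(L^2)$. Placing them in parallel gives $g\ge A_t^{-1}e^{-\beta(E_0+t)}$, with $A_t$ independent of $L$ and $\beta$.

For $t$ below the median, call a site open if $\Delta_i\ge t$. Let the trial potential drop by $1/(kL)$ along one side of each of $kL$ transverse crossings. Every link with a nonzero drop touches an open site, so $g\le A_te^{-\beta(E_0+t)}$. Theorems 1 and 2 now give (12).

With long hops, take any $t$ above the lower edge of the distribution. A sufficiently large block contains a grain with $\Delta_i\le t$ with probability above $1/2$. The first argument, applied to blocks, gives $g\ge A_t^{-1}e^{-\beta(E_0+t)}$. A linear trial potential gives the matching bound $g\le Ae^{-\beta\epsilon_{\min}}$. ∎
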